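\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{subsection}
\def\R{\mathbb R}
\def\F{\mathbb F_2}
\def\Rp#1{\mathbb{RP}^{#1}}
\def\L{\mathcal L}
\def\A{\mathcal A}
\def\D{\mathcal D}
\def\RR{\mathcal R}
\def\M{\mathbf M}
\def\e{\varepsilon}
\def\sm{\smallsetminus}
\def\span{\operatorname{span}}
\def\CR{\operatorname{cr}}
\def\Exp{\operatorname{Exp}}
\let\la\langle
\let\ra\rangle
\let\le\leqslant
\let\ge\geqslant

\begin{document}
\title[Almost all configurations of skew lines]{Projective Duality and the Classification of Almost All Configurations of Skew Lines in $\Rp3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the deformation classification problem for almost all configurations of $n$ skew lines in $\Rp3$. With probability tending to $1$, the triple linking indices of a random configuration are shared by exactly two deformation classes, its own and that of the projectively dual configuration. A signed count of icosahedral Schl\"afli sixes separates the two. Thus the topological type of the link almost always determines the deformation class, and it even determines the lines, up to a projective transformation and an error $n^{-1+o(1)}$. We also prove that for every configuration the topological type of the link determines that of the dual link.
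\end{abstract}
\maketitle

\begin{flushright}
\parbox{95mm}{\footnotesize\it
\dots in all cases we know of, the nonisotopy of two interlacings of lines is proved using topological invariants of the corresponding sets of projective lines in $\R P^3$\dots
\vskip2mm
{\bf Julia Viro and Oleg Viro}, ``Configurations of skew lines''}
\end{flushright}

\section{Introduction}

\subsection{Deformation classes of skew lines}
By a {\it configuration} we mean a set $\L=\{L_1,\dots,L_n\}$ of pairwise disjoint lines in $\Rp3$. Two configurations are {\it deformation equivalent} if a path of configurations joins them. They are {\it isotopic} if they are isotopic as links, so that the lines may bend on the way. For {\it ordered} configurations both relations must respect the numbering.

Two oriented skew lines have a linking index $\pm1$. The product of the three indices in a triple of lines does not depend on the orientations and is called the {\it triple linking index}. The sum of all triple indices is the {\it signature} of $\L$.

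Viro posed the problem of deformation classification and showed that the triple indices solve it for $n\le5$, see \cite{VV}. Mazurovski\u\i\ \cite{Maz} found 19 classes for $n=6$, where these indices no longer suffice, and Borobia and Mazurovski\u\i\ \cite{BM} found 74 classes for $n=7$. Finashin and Zabun \cite{FZ} located in the list for $n=6$ the real Schl\"afli sixes, that is, the sextuples of skew lines on non-singular cubic surfaces.

For arbitrary $n$ there is a classification of join configurations, whose lines have two common transversals (Khashin--Mazurovski\u\i\ \cite{KM}, Bacher--Garber \cite{BG}). These form a very small part of all configurations (see Subsection \ref{count}). We treat the opposite case, that of a typical configuration with many lines.

\subsection{Duality and icosahedral sixes}
The {\it dual} $L^*$ of a line $L$ corresponds to the orthogonal complement of its 2-plane in $\R^4$. The dual configuration $\L^*=\{L_1^*,\dots,L_n^*\}$ has the same triple indices as $\L$.

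The icosahedral Schl\"afli sixes belong to the classes of Mazurovski\u\i's configuration $\M$ and of its mirror image $\bar\M$, see \cite{FZ}. We define the {\it icosahedral signature} $\iota(\L)$ as the number of six-line subconfigurations of $\L$ isotopic to $\M$ minus the number of those isotopic to $\bar\M$. It is an isotopy invariant, and we will see that $\iota(\L^*)=-\iota(\L)$.

\subsection{The main results}
Fix a probability measure with a continuous positive density on the manifold of lines in $\Rp3$, for example the $SO(4)$-invariant one. A {\it random configuration} consists of $n$ independent lines with this distribution. A property holds {\it with high probability} if its probability tends to $1$ as $n\to\infty$.

\begin{theorem}\label{main}
For any fixed $\alpha>0$, a random configuration $\L$ of $n$ lines has the following properties with high probability.
\begin{enumerate}
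\item The ordered configurations with the same triple linking indices as $\L$ form exactly two deformation classes, those of $\L$ and $\L^*$. Each class is diffeomorphic to $PSL_4(\R)\times\R^{4n-15}$.
\item $\iota(\L)\ne0$. In particular, $\L$ and $\L^*$ are not isotopic, even as unordered links.
\item For every configuration $\L'$ the following conditions are equivalent:
\begin{enumerate}
\item $\L'$ is deformation equivalent to $\L$;
\item $\L'$ is isotopic to $\L$;
\item some bijection $\L'\to\L$ preserves the triple indices, and $\iota(\L')=\iota(\L)$.
\end{enumerate}
\item If $\L'$ is isotopic to $\L$, then some orientation preserving projective transformation brings every line of $\L'$ within distance $n^{-1+\alpha}$ of the corresponding line of $\L$.
\end{enumerate}
\end{theorem}

Only $\L$ is random here, while $\L'$ is arbitrary. The theorem does not cover the exceptional configurations $\L$, and the authors of \cite{VV} expect that (b) does not always imply (a).

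The isotopy type of $\L^*$ is a deformation invariant of $\L$. Its definition uses the straightness of the lines, so one might expect it to separate some isotopic configurations. Our second theorem, which has no exceptions, shows that it never does.

\begin{theorem}\label{duality}
If two ordered configurations are isotopic, then their dual configurations are isotopic too.
\end{theorem}

\subsection{Scheme of proof}
We first show that if the lines of $\L$ are dense in the space of lines, then their linking indices determine them approximately, up to projective transformations and duality. This is an approximate form of Chow's theorem \cite{Ch} on maps preserving incidence, and we reduce it to the ruler constructions of M\"obius and von Staudt. Related rigidity statements are known for limits of planar order types \cite{GH} and for ordinal embeddings \cite{AC}.

Approximate uniqueness does not yet give a deformation, because many pairs of lines nearly meet. Using chains of such pairs, we improve the error to $n^{-1+o(1)}$. At that scale the conditions of disjointness are so nearly linear that their solutions, modulo the group, form a star-shaped set.

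For Theorem \ref{duality} we recover the group of the dual link from the sheaves constructible with respect to $\L$, by means of the Fourier--Sato transform. The idea of reading a group ring from a category of sheaves, and then the group from the units of the ring, is borrowed from Shende \cite{Sh}.

\section{Preliminaries}

\subsection{The Klein quadric}\label{klein}
The wedge product defines on $V=\Lambda^2\R^4$ a form $\la\,,\ra$ of signature $(3,3)$. In $V$, the words {\it null} and {\it orthogonal} and the sign $\perp$ refer to this form. We write $x\cdot y$ and $|x|$ for the Euclidean product and norm, so that $|\la x,y\ra|\le|x||y|$.

Oriented lines form the manifold $\Omega=S^2\times S^2$ of null vectors with $|x|=1$. Two lines $x,y$ meet if and only if $\la x,y\ra=0$, and otherwise the sign of $\la x,y\ra$ is their linking index. Duality is given by the Hodge operator $*$, which preserves $\la\,,\ra$.

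The group $G=O(3,3)$ acts on $\Omega$ by $g(x)=gx/|gx|$. Its identity component is $G_0=PSL_4(\R)$, and its four components are $\pm G_0$ and $\pm{*}G_0$. For $A$ in the Lie algebra $\mathfrak g$ of $G$, we denote by $X_A$ the corresponding vector field on $\Omega$.

For $x\in\Omega$ we have $x^\perp=T_x\Omega\oplus\R x$, and $x^\perp$ is spanned by its null vectors that are not proportional to $x$. This gives two facts.
\begin{enumerate}
\item[(A)] If $x,y_1,\dots,y_m\in\Omega$ are linearly independent and $\la x,y_j\ra=0$ for all $j$, then the map $z\mapsto(\la z,y_j\ra)_j$ from $\Omega$ to $\R^m$ is a submersion at $x$.
\item[(B)] If $x,x'\in\Omega$ and $\la x,y\ra\la x',y\ra\ge0$ for all $y\in\Omega$, then $x'=x$. Indeed, by (A) the function $\la x,\cdot\,\ra$ changes sign at each $y\in x^\perp\cap\Omega$ other than $\pm x$, so $x'$ is orthogonal to $x^\perp$.
\end{enumerate}

For a configuration of oriented lines $P=(p_1,\dots,p_n)\in\Omega^n$, let $\RR(P)$ be the set of $Q=(q_1,\dots,q_n)\in\Omega^n$ such that $\la q_i,q_j\ra\la p_i,p_j\ra>0$ for all $i\ne j$. This set is open and $G$-invariant. Put
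$$\|Q-P\|=\max_i|q_i-p_i|,\qquad \delta(P)=\max_{x\in\Omega}\min_i|x-p_i|,$$
$$\rho(P)=\sup_{Q\in\RR(P)}\ \inf_{g\in G}\|g(Q)-P\|.$$

\subsection{The dual of an icosahedral six}
We need two known facts about six lines. First, the classes of $\M$ and $\bar\M$ are the only ones in which all five-line subconfigurations have signature $0$, see \cite[Subsections 2.6 and 3.3]{FZ}. Second, $\M$ and $\bar\M$ are not isotopic as links, since their Kauffman brackets are not proportional; see \cite{Maz}, and \cite[Section 3]{BG}, where both polynomials are displayed.

\begin{lemma}\label{iota}
$\M^*$ is deformation equivalent to $\bar\M$, and $\iota(\L^*)=-\iota(\L)$ for every configuration $\L$.
\end{lemma}

\begin{proof}
Identify $\R^4$ with the hyperplane $\sum t_j=0$ in $\R^5$, where $j\in\mathbb Z/5$. Let $E$ be the plane spanned by the real and imaginary parts of $(e^{2\pi ij/5})_j$. Its $A_5$-orbit $\mathcal K$ consists of six skew lines: it is one half of the classical double six on the Clebsch cubic $\sum t_j^3=0$.

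The odd permutation $j\mapsto2j$ reverses the orientation of $\R^4$, normalizes $A_5$, and takes $E$ to its orthogonal complement. So $\mathcal K^*$ is a mirror image of $\mathcal K$. Since duality preserves the signature, the signature of $\mathcal K$ is $0$.

The six five-line subconfigurations of $\mathcal K$ are permuted transitively by $A_5$, and the sum of their signatures is three times that of $\mathcal K$. Hence all of them have signature $0$, and $\mathcal K$ lies in the class of $\M$ or of $\bar\M$. Thus duality exchanges these two classes. By the two facts above, a configuration isotopic to $\M$ is deformation equivalent to $\M$, and likewise for $\bar\M$. The formula for $\iota$ follows.
\end{proof}

\subsection{Vector fields that preserve incidence}
Let $I$ be the smooth hypersurface of $\Omega\times\Omega$ formed by the pairs $(x,y)$ with $\la x,y\ra=0$ and $y\ne\pm x$.

\begin{lemma}\label{killing}
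Let $w$ be a continuous vector field on $\Omega$ such that $\la w(x),y\ra+\la x,w(y)\ra=0$ for all $(x,y)\in I$. Then $w=X_A$ for some $A\in\mathfrak g$.
\end{lemma}

\begin{proof}
The condition means that $(w,w)$ is tangent to $I$, so its solutions form a closed $G$-invariant linear space. As $G$ is transitive on $\Omega$, convolution with bump functions on $G$ approximates $w$ uniformly by smooth solutions. So it is enough to consider a smooth $w$.

Let $v\in T_x\Omega$ be a null vector with $|v|=1$, and put $y=x\cos t+v\sin t$. Then $(x,y)\in I$ for small $t\ne0$. Since $\la w(z),z\ra=0$ for all $z$, we have $\la w(y)-w(x),y-x\ra=0$. Dividing by $t^2$ and letting $t\to0$, we get $\la dw(v),v\ra=0$.

The form $\la\,,\ra$ induces on $\Omega$ a metric of signature $(2,2)$. We have shown that its Lie derivative along $w$ vanishes on null vectors, and hence is proportional to the metric. So $w$ is a conformal vector field. Such fields on a connected 4-manifold form a space of dimension at most $15$, and the fields $X_A$ already form a space of this dimension.
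\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Shadows}
In this subsection and the next, we fix a sequence of configurations $P^k$ of oriented lines with $\delta(P^k)\to0$, and arbitrary $Q^k\in\RR(P^k)$.

A {\it shadow} of a null vector $x\ne0$ is a sequence $\hat x=(\hat x^k)$ in $V$, defined for large $k$, with the following property. For some $r_k\to0$, each $\hat x^k$ is a non-empty linear combination, with positive coefficients, of vectors $q_i^k$ such that $p_i^k$ is within distance $r_k$ of $x/|x|$. A shadow is {\it simple} if each combination has one term. Every $x$ has a simple shadow. Other shadows need not consist of null vectors.

Relations between shadows are understood to hold for all large $k$. By the definition of $\RR(P^k)$,
\begin{equation}\label{signs}
\la\hat x,\hat y\ra\la x,y\ra>0\quad\text{whenever }\la x,y\ra\ne0.
\end{equation}
The next lemma turns these inequalities into exact incidences.

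\begin{lemma}\label{insert}
Let $x,y_1,\dots,y_m$ be linearly independent null vectors with $\la x,y_j\ra=0$ for all $j$. For any shadows $\hat y_1,\dots,\hat y_m$ there is a shadow $\hat x$ orthogonal to all of them.
\end{lemma}

\begin{proof}
Assume $|x|=1$ and fix $r>0$. By (A), there are $2^m$ points of $\Omega$ within distance $r$ of $x$ at which the functions $\la\cdot\,,y_j\ra$ take all possible combinations of signs. Take simple shadows of these points. By \eqref{signs}, for large $k$ their images under the linear map $(\la\cdot\,,\hat y_j^k\ra)_j$ meet every open orthant of $\R^m$. So the convex hull of the images contains $0$, and a convex combination of these shadows is orthogonal to all $\hat y_j^k$. Now let $r$ tend to $0$ slowly enough as $k\to\infty$.
\end{proof}

Define the cross-ratio
$$\CR(x_1,x_2;y_1,y_2)=\frac{\la x_1,y_1\ra\la x_2,y_2\ra}{\la x_1,y_2\ra\la x_2,y_1\ra}.$$

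\begin{lemma}\label{cross}
Let $x_1,x_2,y_1,y_2$ be pairwise skew lines with cross-ratio $t\ne1$. Then the cross-ratios $t^k$ of any shadows $\hat x_1,\hat x_2,\hat y_1,\hat y_2$ tend to $t$.
\end{lemma}

\begin{proof}
{\it Step 1: three auxiliary lines.}
Choose a line $e_0$ that meets $y_1,y_2$ and misses $x_1,x_2$. The Gram matrix of $x_1,x_2,e_0$ is non-degenerate and indefinite. Hence $R=\span(x_1,x_2,e_0)^\perp$ is a non-degenerate indefinite 3-space, and it is spanned by its null vectors.

Let $z\ne0$ be a combination of $x_1,x_2$ orthogonal to $e_0$. Then $R+\R e_0=\span(e_0,z)^\perp$, a hyperplane in $e_0^\perp$. Since $t\ne1$, one of $y_1,y_2$ is not orthogonal to $z$, so $R,e_0,y_1,y_2$ together span $e_0^\perp$. Therefore we can choose null vectors $e_1,e_2\in R$ such that
\begin{equation}\label{basis}
e_0,\ e_1,\ e_2,\ y_1,\ y_2\quad\text{is a basis of }e_0^\perp.
\end{equation}
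As $R$ contains no isotropic plane, $\la e_1,e_2\ra\ne0$.

Lemma \ref{insert} gives shadows $\hat e_1,\hat e_2$ orthogonal to $\hat x_1,\hat x_2$, and then a shadow $\hat e_0$ orthogonal to $\hat e_1,\hat e_2,\hat y_1,\hat y_2$. By \eqref{signs}, $\hat e_0\ne0$. Also, $\hat e_1$ and $\hat e_2$ are linearly independent, because $\la e_1,\cdot\,\ra\la e_2,\cdot\,\ra$ takes both signs on $\Omega$.

{\it Step 2: a projective plane.}
The 3-spaces
$$\span(e_1,e_2)^\perp/\R e_0\qquad\text{and}\qquad e_0^\perp/\span(e_1,e_2)$$
are dual to each other. We regard their projectivizations as the points and the lines of a projective plane $\Pi$. Until the end of the proof, ``point'' and ``line'' refer to this plane. In the same way $\hat e_0^k,\hat e_1^k,\hat e_2^k$ define a plane $\Pi^k$.

Let $\ell_\infty$ be the line represented by $e_0$, and call the points outside it {\it finite}. A finite point has a null representative, obtained from any representative by adding a multiple of $e_0$. Every line has a null representative that is not orthogonal to $e_2$: take a representative $y$ orthogonal to $e_1,e_2$ and replace it by $y+e_1+ce_2$ with a suitable $c$.

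A {\it copy} of a finite point is a shadow of a null representative that is orthogonal to $\hat e_1,\hat e_2$. A {\it copy} of a line is a shadow of a null representative that is orthogonal to $\hat e_0$. Copies exist by Lemma \ref{insert}. By \eqref{signs}, copies of a point and of a line not passing through it are not orthogonal. In particular, every copy defines a point or a line of $\Pi^k$. The two ruler operations can be copied as follows.
\begin{itemize}
\item Given copies of two distinct finite points $x,x'$, the line $y$ joining them has a copy through both. Indeed, $e_0,x,x'$ are independent and orthogonal to $e_2$, and we can choose $y$ not orthogonal to $e_2$. So Lemma \ref{insert} applies.
\item Given copies of two distinct lines $y,y'$ that meet at a finite point $x$, this point has a copy lying on both. Indeed, $e_1,e_2,y,y'$ are independent and orthogonal to $e_0$, while $x$ is not orthogonal to $e_0$. So Lemma \ref{insert} applies again.
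\end{itemize}

{\it Step 3: a M\"obius net.}
The vectors $x_1,x_2$ represent finite points, $y_1,y_2$ represent lines, and the given shadows are their copies. By \eqref{basis}, the lines $y_1,y_2,\ell_\infty$ are not concurrent. So there are coordinates $(u_0:u_1:u_2)$ on $\Pi$ in which
$$y_1=\{u_1=0\},\quad y_2=\{u_2=0\},\quad x_2=(1:1:1),\quad \ell_\infty=\{u_0=\beta u_1+\gamma u_2\},$$
with $1,\beta,\gamma$ linearly independent over $\mathbb Q$. Then all rational points are finite, and $t$ is the value of $u_1/u_2$ at $x_1$.

Take any copy of the line $u_0=0$. Each vertex of the coordinate triangle has a copy lying on the copies of two sides and not on the copy of the third. So the copied sides form a triangle, and $\hat x_2$ lies on none of them. Use this triangle and the unit point $\hat x_2$ to define coordinates on $\Pi^k$. Then $t^k$ is the value of $u_1/u_2$ at $\hat x_1^k$.

Every rational line is obtained from the coordinate triangle and the unit point by finitely many ruler operations, in which only rational points occur. By Step 2 and induction, every rational line has a copy with the same equation.

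Apply this to the line $y=\{u_1=ru_2\}$, where $r\ne1,t$ is rational. The cross-ratio $\CR(x_1,x_2;y,y_2)$ equals $(t-r)/(1-r)$, and that of the copies equals $(t^k-r)/(1-r)$. By \eqref{signs} they have the same sign for large $k$. Since $r$ is arbitrary, $t^k\to t$.
\end{proof}

\subsection{Dense configurations}

\begin{proposition}\label{coarse}
If $\delta(P^k)\to0$, then $\rho(P^k)\to0$.
\end{proposition}

\begin{proof}
Choose a dense sequence $z_1,z_2,\dots$ in $\Omega$ of pairwise skew lines, such that no four of them have cross-ratio $1$ and $z_1,\dots,z_6$ is a basis of $V$. Take simple shadows $\hat z_j$ and put $r_{ij}=\la\hat z_i,\hat z_j\ra/\la z_i,z_j\ra>0$. After rescaling the shadows, we have $r_{23}=1$ and $r_{1j}=1$ for every $j>1$.

By Lemma \ref{cross}, $r_{ab}r_{cd}/(r_{ad}r_{cb})\to1$ for distinct $a,b,c,d$. This gives first $r_{2j}\to1$, and then $r_{ij}\to1$ for all $i\ne j$. Simple shadows are null, so the Gram matrix of $\hat z_1,\dots,\hat z_6$ tends to that of $z_1,\dots,z_6$. Hence there are $g_k\in G$ with $g_k\hat z_j^k\to z_j$ for $j\le6$. Pairing with these six vectors, we get the same convergence for every $j$.

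Suppose that along a subsequence $p^k_{i(k)}\to x$ and $g_k(q^k_{i(k)})\to x'$. By \eqref{signs}, $\la x,z_j\ra\la x',z_j\ra\ge0$ for all $j$, so $x'=x$ by (B). By compactness of $\Omega$, it follows that $\|g_k(Q^k)-P^k\|\to0$. The $Q^k$ were arbitrary, so the proposition is proved.
\end{proof}

\subsection{Alternating chains}
Orient the lines of a random configuration by independent tosses of a fair coin. We get a sample $P=(p_1,\dots,p_n)$ of independent points of $\Omega$, whose law $\mu$ has a continuous positive density.

Fix $0<\kappa\le0.01$ with $2\kappa<\alpha$, and an odd integer $\ell\ge1+1/\kappa$. Put $\tau=n^{-1+\kappa}$. Below, $c$ and $C$ denote positive constants independent of $n$.

An {\it $r$-chain of sign} $\sigma=\pm1$ from $p_i$ to $p_j$ is a sequence $u_0=p_i,u_1,\dots,u_\ell=p_j$ of sample points such that
$$0<\sigma(-1)^s\la u_s,u_{s+1}\ra<\tau\qquad(0\le s<\ell),$$
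and such that $|u_s-p_i|\le r$ for even $s$ and $|u_s-p_j|\le r$ for odd $s$.

\begin{lemma}\label{chains}
For every $r>0$, each pair $(x,y)\in I$ has a neighbourhood $O\subset\Omega\times\Omega$ with the following property. With high probability, all pairs $(p_i,p_j)\in O$ are joined by $r$-chains of both signs.
\end{lemma}

\begin{proof}
The lines through the common point of $x$ and $y$ form an isotropic 3-space in $V$. Choose among them $z_0=x,z_1,\dots,z_\ell=y$ so that any three consecutive ones are linearly independent, the even ones are within $r/3$ of $x$, and the odd ones are within $r/3$ of $y$.

Call the $\ell$ functions $\la u_s,u_{s+1}\ra$ on $\Omega^{\ell+1}$ the {\it gaps}. They vanish at $(z_0,\dots,z_\ell)$. By (A), at this point we can vary the two gaps involving $u_s$ independently by moving $u_s$ alone, for each $0<s<\ell$. So, for every non-empty $J\subset\{1,\dots,\ell-1\}$, the gaps involving the variables $u_s$, $s\in J$, define a submersion in these variables. There are at least $|J|+1$ such gaps.

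Choose closed balls $B_s$ around the $z_s$, of radius less than $r/3$, on whose product all these maps remain submersions. Then choose a small neighbourhood $O\subset B_0\times B_\ell$ of $(x,y)$. By the implicit function theorem, for large $n$ the solutions in $\prod B_s$ of the inequalities defining a chain satisfy two estimates:
\begin{enumerate}
\item[(i)] for fixed $(u_0,u_\ell)\in O$, their $\mu^{\ell-1}$-measure is at least $c\tau^\ell$;
\item[(ii)] for fixed values of all $u_s$ with $s\notin J$, their $\mu^{|J|}$-measure is at most $C\tau^{|J|+1}$.
\end{enumerate}

Fix $i,j,\sigma$ and condition on $(p_i,p_j)\in O$. Fix an integer $T\ge3/\kappa$. From the other sample points form $T$ disjoint batches, each consisting of $\ell-1$ groups of the same size $m\ge cn$. For one batch, let $N$ be the number of chains in which $u_s$ lies in $B_s$ and belongs to the $s$-th group. By (i),
$$\mathbb EN\ge c\,\tau(m\tau)^{\ell-1}\ge cn^{\kappa}.$$
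Two candidate chains that differ at all interior positions are independent. Sorting the other pairs by the set $J$ of positions at which they differ, and using (ii), we get
$$\operatorname{Var}N\le\mathbb EN\Big(1+C\sum_{0<|J|<\ell-1}\tau(m\tau)^{|J|}\Big)\le Cn^{-\kappa}(\mathbb EN)^2.$$
By Chebyshev's inequality, $N=0$ with probability $O(n^{-\kappa})$. The batches are independent, so all of them fail with probability $O(n^{-3})$. It remains to sum over $i,j,\sigma$.
\end{proof}

For each $r=1,\frac12,\frac13,\dots$, cover $I$ by countably many neighbourhoods given by Lemma \ref{chains}. This yields countably many properties, each of which holds with high probability. By a diagonal argument and the law of large numbers, we can choose for each $n$ a set of samples, called {\it typical}, so that:
\begin{itemize}
\item a sample is typical with high probability;
\item each of these properties holds for all typical samples once $n$ is large;
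\item for any sequence of typical samples $P$ with $n\to\infty$, the empirical measures converge to $\mu$, and therefore $\delta(P)\to0$.
\end{itemize}

\subsection{Rigidity at the scale $1/n$}

\begin{proposition}\label{fine}
For large $n$, every typical sample satisfies $\rho(P)\le n^{-1+2\kappa}$.
\end{proposition}

\begin{proof}
Otherwise, for infinitely many $n$ there are a typical $P$ and a $Q\in\RR(P)$ with
$$\e:=\inf_{g\in G}\|g(Q)-P\|>n^\kappa\tau.$$
By Proposition \ref{coarse}, $\e\to0$. Replace $Q$ by a translate with $\|Q-P\|\le2\e$, and put $w_i=(q_i-p_i)/\e$, so that $|w_i|\le2$. Along a subsequence, the sets $\{(p_i,w_i)\}$ converge in the Hausdorff metric to a compact set $W\subset T\Omega$, which projects onto $\Omega$.

We claim that
\begin{equation}\label{limit}
\la w,y\ra+\la x,w'\ra=0\quad\text{if }(x,w),(y,w')\in W\text{ and }(x,y)\in I.
\end{equation}
Choose $(p_i,w_i)\to(x,w)$ and $(p_j,w_j)\to(y,w')$, and fix $r>0$ and $\sigma=\pm1$. For large $n$ there is an $r$-chain of sign $\sigma$ from $p_i$ to $p_j$. Let $a_0=i,a_1,\dots,a_\ell=j$ be the indices of its terms. Put $D_{ab}=\la w_a,p_b\ra+\la p_a,w_b\ra$. Then
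$$\la q_a,q_b\ra=\la p_a,p_b\ra+\e D_{ab}+\e^2\la w_a,w_b\ra,$$
and this number has the sign of $\la p_a,p_b\ra$. Therefore
$$\sigma(-1)^sD_{a_sa_{s+1}}\ge-\tau/\e-4\e=-o(1)\qquad(0\le s<\ell).$$
If $a$ is the index at the even position and $b$ the index at the odd position of a step, then $D_{ab}$ differs from $\la w_a,p_j\ra+\la p_i,w_b\ra$ by at most $4r$. In the alternating sum of the latter expressions all interior vectors $w_{a_s}$ cancel, and what remains is $D_{ij}$. So $\sigma D_{ij}\ge-4\ell r-o(1)$. Since $r$ and $\sigma$ are arbitrary, \eqref{limit} follows.

By \eqref{limit}, two vectors of $W$ at the same point $x$ differ by a vector orthogonal to $x^\perp$, that is, by a multiple of $x$. Both are tangent to $\Omega$, so they coincide. Thus $W$ is the graph of a vector field, which is continuous because $W$ is compact. By Lemma \ref{killing} this field is some $X_A$, and so $\max_i|w_i-X_A(p_i)|\to0$. But then, uniformly in $i$,
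$$e^{-\e A}(q_i)=p_i+\e\big(w_i-X_A(p_i)\big)+O(\e^2)=p_i+o(\e).$$
This contradicts the definition of $\e$.
\end{proof}

\subsection{Moving away from the walls}
The smallest of the numbers $|\la p_i,p_j\ra|$, $i\ne j$, has order $n^{-2}$, which is less than the square of the error in Proposition \ref{fine}. So we first replace $P$ by a better centre.

\begin{lemma}\label{centre}
With high probability there is $P'\in\RR(P)$ such that $\|P'-P\|\le2n^{-1.8}$ and $|\la p_i',p_j'\ra|\ge n^{-1.9}$ for all $i\ne j$.
\end{lemma}

\begin{proof}
Write $x=(a,b)/\sqrt2$ and $y=(a',b')/\sqrt2$, with unit vectors in the two eigenspaces of $*$. Put $u=a\cdot a'$ and $v=b\cdot b'$. Then $\la x,y\ra=(u-v)/2$, and the gradient of this function in $x$ has length $\gamma=\sqrt{1-(u^2+v^2)/2}$.

For fixed $x$ and random $y$, the pair $(u,v)$ has a density on $[-1,1]^2$ bounded independently of $x$. So the event $|\la x,y\ra|\le t$ has probability at most $Ct$, and its intersection with the event $\gamma\le\theta$ has probability at most $Ct\theta^2$.

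Call a pair of sample points {\it close} if $|\la p_i,p_j\ra|\le n^{-1.6}$, and {\it tight} if $|\la p_i,p_j\ra|\le n^{-1.9}$. The expected number of triples containing two close pairs is $O(n^{3-3.2})$. The expected number of tight pairs with $\gamma\le n^{-0.1}$ is $O(n^{2-1.9-0.2})$. So with high probability neither occurs.

In that case, move one point of each tight pair a distance $2n^{-1.8}$ along the geodesic that starts in the direction of the gradient of $|\la p_i,p_j\ra|$. This quantity becomes at least $2n^{-1.9}-O(n^{-3.6})$. Every other pair containing a moved point is not close, and its product changes by at most $4n^{-1.8}$. The remaining pairs are not tight and do not change.
\end{proof}

From now on we include the conclusion of Lemma \ref{centre} in the definition of a typical sample.

\subsection{The space of realizations}

\begin{proposition}\label{cell}
For large $n$ and typical $P$, there is a $G$-equivariant diffeomorphism $\RR(P)\cong G\times\R^{4n-15}$. Moreover, every $Q\in\RR(P)$ with $\|Q-P\|\le n^{-0.97}$ lies in the same component of $\RR(P)$ as $P$.
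\end{proposition}

\begin{proof}
Let $P'$ be as in Lemma \ref{centre}, and put $\e=n^{-0.96}$. By Proposition \ref{fine}, every $G$-orbit in $\RR(P)$ contains a point $Q$ with $\|Q-P'\|\le\e$.

For $u=(u_i)\in\bigoplus T_{p_i'}\Omega$, put $\|u\|=\max|u_i|$ and $\Exp u=(\exp_{p_i'}u_i)_i$, using the Euclidean metric. Let $H$ be the subspace defined by the equations
$$\sum_iu_i\cdot X_B(p_i')=0,\qquad B\in\mathfrak g.$$
For $Q$ close to $P'$ and small $A\in\mathfrak g$, define $\Phi_Q(A)\in\mathfrak g^*$ by
$$\Phi_Q(A)(B)=\frac1n\sum_i\exp_{p_i'}^{-1}\big(e^A(q_i)\big)\cdot X_B(p_i').$$
We have $\Phi_Q(0)=O(\|Q-P'\|)$, and the second derivatives of $\Phi_Q$ are bounded independently of $n$. If $n\to\infty$ and $\|Q-P'\|\to0$, then $d\Phi_Q(0)$ tends to the positive definite form $\int X_A\cdot X_B\,d\mu$. In particular, $\dim H=4n-15$. By the inverse function theorem, for such $Q$ and large $n$ the map $\Phi_Q$ is injective on a fixed ball $\mathfrak b\subset\mathfrak g$ around $0$, and has a zero of size $O(\|Q-P'\|)$.

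It follows that for some constant $K$, every $Q\in\RR(P)$ with $\|Q-P'\|\le\e$ is a $G_0$-translate of a point of $\Exp S$, where
$$S=\{u\in H:\ \|u\|<K\e,\ \Exp u\in\RR(P)\}.$$
So the map $G\times S\to\RR(P)$, $(g,u)\mapsto g(\Exp u)$, is onto. It is a local diffeomorphism, because $d\Phi_{\Exp u}(0)$ is invertible.

To prove that it is injective for large $n$, consider a sequence of relations $g(\Exp u)=\Exp u'$ with $n\to\infty$. Since $\delta(P')\to0$, any limit $\bar g$ of the operators $g/\|g\|$ takes each $x\in\Omega$ to a non-negative multiple of $x$. No finite union of proper subspaces contains $\Omega$, so $\bar g$ is a positive scalar. As $g$ preserves $\la\,,\ra$, this forces $g\to1$. Hence for large $n$ we have $g=e^A$ with $A\in\mathfrak b$, and $\Phi_{\Exp u}(A)=0=\Phi_{\Exp u}(0)$. So $g=1$ and $u=u'$.

Finally, $S$ is star-shaped with respect to $0$. For $u\in S$ and $i\ne j$, let
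$$f(\lambda)=\pm\la\exp_{p'_i}\lambda u_i,\ \exp_{p'_j}\lambda u_j\ra,$$
with the sign for which $f(0)>0$. Then $f(0)\ge n^{-1.9}$, $f(1)>0$, and $|f''|\le C\e^2=Cn^{-1.92}$. So for large $n$ and $0\le\lambda\le1$,
$$f(\lambda)\ge(1-\lambda)f(0)+\lambda f(1)-C\lambda(1-\lambda)n^{-1.92}>0.$$
An open star-shaped subset of $H$ is diffeomorphic to $H$, which proves the first assertion. The second follows because both $P$ and $Q$ lie in the connected set $G_0(\Exp S)$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{main}}
(1) Let an ordered configuration $\L'$ have the same triple indices as $\L$. Orient $L_1'$ arbitrarily, and orient each of the other lines $L_j'$ so that its linking index with $L_1'$ equals that of $p_j$ with $p_1$. The triple indices then force all the other linking indices to agree. So $\L'$ has exactly two lifts to $\RR(P)$, and they are opposite.

Hence the space of all such $\L'$ is $\RR(P)/\{\pm1\}$. By Proposition \ref{cell}, it consists of two copies of $G_0\times\R^{4n-15}$, which are exchanged by $*$.

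(2) The number $\iota(\L)$ is the sum, over all sextuples of lines of $\L$, of a bounded symmetric function that is non-zero with positive probability. Let $d\le6$ be the least order of a non-zero term in the Hoeffding decomposition of this function. By the limit theorem for $U$-statistics \cite{RV}, \cite[Chapter 11]{J}, the variable $n^{d/2-6}\iota(\L)$ converges in law. The limit is a non-zero constant if $d=0$, and a non-zero multiple Wiener integral of order $d$ if $d>0$. Such an integral has an absolutely continuous law \cite{Shi}. In either case the limit has no atom at $0$, so the probability that $\iota(\L)=0$ tends to $0$. Lemma \ref{iota} now shows that $\L$ and $\L^*$ are not isotopic.

(3) The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) hold for all configurations. If (c) holds, then by (1) the configuration $\L'$ is deformation equivalent to $\L$ or to $\L^*$. The second case is impossible, since $\iota(\L^*)=-\iota(\L)\ne\iota(\L)$.

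(4) Number the lines of $\L'$ by means of the isotopy. As in (3), $\L'$ has a lift $Q$ in the same component of $\RR(P)$ as $P$. By Proposition \ref{fine}, $\|g(Q)-P\|\le2n^{-1+2\kappa}$ for some $g\in G$. By Proposition \ref{cell}, $g(Q)$ also lies in this component, so $g\in G_0$. Since $2\kappa<\alpha$, the theorem is proved. \qed

\section{Proof of Theorem \ref{duality}}

For $n\le2$ all ordered configurations are deformation equivalent, so we assume $n\ge3$. Let $E_i$ and $E_i^*$ be the 2-planes in $\R^4$ that correspond to $L_i$ and $L_i^*$. Put $C_i=E_i\cap S^3$ and $U=\R^4\sm\bigcup E_i^*$. We identify a vector $\xi\in\R^4$ with the linear function $x\mapsto\xi\cdot x$. Primes mark the objects related to the second configuration $\L'$.

\subsection{Paths of planes as isomorphisms of functors}
Let $\D$ be the full subcategory of the bounded derived category of sheaves of $\F$-vector spaces on $\R^4$ defined as follows. Its objects have cohomology sheaves that are locally constant, of arbitrary rank, on each $E_i\sm0$ and on $\R^4\sm\bigcup E_i$. Define $\D^*$ in the same way from the planes $E_i^*$.

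By \cite[Proposition 8.4.1]{KS}, a complex belongs to $\D$ if and only if its microsupport lies in
$$(\R^4\times0)\ \cup\ \bigcup_i(E_i\times E_i^*)\ \cup\ (0\times\R^4).$$
The Fourier--Sato transform $F\mapsto F^\wedge$ is an equivalence between the categories of conic complexes, and it acts on microsupports by exchanging the two factors, up to sign \cite[Theorems 3.7.9 and 5.5.5]{KS}. So it gives an equivalence $\D\to\D^*$. By its definition and proper base change, the stalk of $F^\wedge$ at $\xi$ is $R\Gamma_c(\{\xi\le0\};F)$.

Call a smooth function $f$ on $S^3$ {\it admissible} if $0$ is a regular value of $f$ and of its restriction to each $C_i$. Let $\A$ be the space of admissible functions. The admissible linear functions are exactly the points of $U$. For $f\in\A$, let $K_f\subset\R^4$ be the closed cone over $\{f\le0\}$, and define a functor on $\D$ by
$$T_f(F)=H^0_c(K_f;F).$$

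In a smooth family of admissible functions, the cones $K_f$ are locally trivialized by isotopies of $\R^4$ that preserve $0$ and all the $E_i$. Along the trajectories of such an isotopy the cohomology sheaves of $F$ are constant. So the spaces $T_f(F)$ form a local system on the base of the family, functorially in $F$. Thus a homotopy class of paths in $\A$ from $f$ to $f'$ gives an isomorphism of functors $T_f\to T_{f'}$. Over $U$ this local system is $\mathcal H^0(F^\wedge)|_U$.

\begin{lemma}\label{paths}
For $\xi,\eta\in U$, every isomorphism of functors $T_\xi\to T_\eta$ is given by a unique homotopy class of paths in $U$ from $\xi$ to $\eta$.
\end{lemma}

\begin{proof}
The half-spaces bounded by $E_1^*$ fibre $U\cap S^3$ over a circle, with a punctured disc as the fibre. So $U$ is aspherical, and $\pi_1(U)$ is an extension of $\mathbb Z$ by a free group. Such a group is left-orderable, and therefore the only units of $\F[\pi_1(U)]$ are the elements of the group.

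Let $p:\widetilde U\to U\subset\R^4$ be the universal covering based at $\xi$. The sheaf $p_!\F$ belongs to $\D^*$. Since $\widetilde U$ is contractible,
$$\operatorname{Hom}(p_!\F,F^\wedge)=H^0(\widetilde U;p^{-1}F^\wedge)=\mathcal H^0(F^\wedge)_\xi=T_\xi(F).$$
By the Yoneda lemma, the morphisms of functors $T_\xi\to T_\eta$ form the space $(p_!\F)_\eta$. This space has as a basis the homotopy classes of paths from $\xi$ to $\eta$, acting by parallel transport. An isomorphism, composed with the transport along a path back to $\xi$, is a unit of $\F[\pi_1(U)]$. So it is a single basis element.
\end{proof}

\subsection{Planes that almost contain a line}
Let $h$ be an orientation preserving diffeomorphism of $\Rp3$ with $h(L_i)=L_i'$ for all $i$. Let $\tilde h$ be its lift to $S^3$, extended radially to $\R^4$. The map $f\mapsto f\circ\tilde h^{-1}$ identifies $\A$ with $\A'$. It does not preserve linearity, but near the dual link we can restore linearity by a homotopy.

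For small $\e>0$, let $Z_i\subset U$ be the torus formed by the vectors $b+\e a$, where $b\in E_i^*$ and $a\in E_i$ are unit vectors. Its image in $\Rp3$ bounds a tube around $L_i^*$. Below, {\it equivariant} refers to the antipodal map, which acts on functions by composition.

\begin{lemma}\label{boundary}
For each $i$ there is $g_i\in SO(4)$ with $g_iE_i=E_i'$ such that, for small $\e$, the maps $\xi\mapsto\xi\circ\tilde h^{-1}$ and $\xi\mapsto g_i\xi$ from $Z_i$ to $\A'$ are equivariantly homotopic.
\end{lemma}

\begin{proof}
After rotating $\L'$, we may assume that $L_i'=L_i$ and that $h$ preserves the orientation of this line. We will prove the lemma with $g_i=\pm1$. An isotopy of $h$ through diffeomorphisms taking $\L$ to $\L'$ changes the first map by an equivariant homotopy, so we are free to make such isotopies.

Identify $\R^4$ with $\mathbb C^2$ so that $E_i=\{z_2=0\}$. The pencil of planes through $L_i$ is the fibration
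$$\theta=\arg z_2:\ \Rp3\sm L_i\to\R/\pi\mathbb Z,$$
and all the other lines of $\L$ and $\L'$ are its sections. So $\theta$ and $\theta\circ h^{-1}$ both give fibrations of the exterior of $\L'$. They have the same cohomology class, because $h$ preserves the oriented meridian of $L_i$ and hence acts trivially on $H^1(\Rp3\sm L_i)=\mathbb Z$.

Cohomologous fibrations of a compact 3-manifold over the circle are isotopic (\cite{Wal}; see also \cite{LB}). Extending fibrewise over the tubes, we can therefore arrange that $\theta\circ h=\theta$. On the boundary of the tube around $L_i$, the map $h$ now preserves every fibre and acts trivially on homology. So it is fibrewise isotopic to the identity there, and we can also make $h$ the identity near $L_i$.

Now $\tilde h=\pm1$ near $C_i$. Take this sign as $g_i$; by symmetry we may assume it is $+1$. Then $z_2\circ\tilde h^{-1}=\lambda z_2$ for a smooth positive function $\lambda$ on $S^3$. For $\xi=b+\e a$, consider the functions
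$$f_t=(1-t)\,\xi+t\,\xi\circ\tilde h^{-1},\qquad 0\le t\le1.$$
For $\e=0$ we have $f_t=(1-t+t\lambda)\,b$. So $0$ is a regular value of $f_t$ on $S^3$ and on each $C_j'$ with $j\ne i$. By compactness this remains true for small $\e$, for all $a,b,t$. On $C_i$ we have $f_t=\e a$, for which $0$ is a regular value when $\e>0$. Hence $f_t\in\A'$, and this homotopy is equivariant.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{duality}}
Put $Z=\bigcup Z_i$, and let $\varphi:Z\to Z'$ be equal to $g_i$ on $Z_i$. The homeomorphism $\tilde h$ induces an equivalence $\D\to\D'$ that identifies $T_f$ with $T'_{f\circ\tilde h^{-1}}$. For $\xi\in Z$, the homotopy of Lemma \ref{boundary} then identifies $T_\xi$ with $T'_{\varphi(\xi)}$. These identifications are equivariant and commute with transport along paths in $Z$.

Now apply Lemma \ref{paths} to both configurations. We obtain an equivariant isomorphism between the fundamental groupoid of $U$ with base points in $Z$ and that of $U'$ with base points in $Z'$. On paths contained in $Z$ it is induced by $\varphi$.

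Let $Y,Y'\subset\Rp3$ be the exteriors of $\L^*$ and $\L'^*$, bounded by the images of $Z$ and $Z'$. Passing to the quotient by the antipodal map, we get an isomorphism between the fundamental groupoids of $Y$ and $Y'$ with base points on the boundary. It extends the one induced by the homeomorphism $\varphi:\partial Y\to\partial Y'$. As $Y$ and $Y'$ are aspherical, $\varphi$ extends to a homotopy equivalence $Y\to Y'$.

Both exteriors fibre over the circle with fibres of negative Euler characteristic. So they are Haken manifolds with incompressible boundary, and they are not $I$-bundles, since each has $n\ge3$ boundary components. By Waldhausen's theorem \cite[Theorem 6.1]{Wal}, a homotopy equivalence between such manifolds that restricts to a homeomorphism of the boundaries is homotopic, relative to the boundary, to a homeomorphism.

Extend this homeomorphism over the tube around $L_i^*$ by $g_i$, for each $i$. We get an orientation preserving homeomorphism of $\Rp3$ that takes each $L_i^*$ to $L_i'^*$. Every orientation preserving homeomorphism of $\Rp3$ is isotopic to the identity \cite{Bo}, so $\L^*$ and $\L'^*$ are isotopic. \qed

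\section{Concluding remarks}

\subsection{How many classes are covered}\label{count}
In an affine chart on the space of $n$ lines, disjointness is expressed by the non-vanishing of $\binom n2$ quadratic polynomials in $4n$ variables. So by Warren's theorem \cite{War} there are at most $(Cn)^{4n}$ ordered deformation classes. Join configurations account for at most $(n!)^2$ of them. Theorem \ref{main} applies to $n^{(4-o(1))n}$ classes, which is the full growth rate.

Indeed, let $P$ and $Q\in\RR(P)$ be typical. Then $\|g(Q)-P\|\le\e=2n^{-1+2\kappa}$ for some $g\in G$. These $g$ stay in a compact set as $n\to\infty$. Otherwise a limit of $g/\|g\|$ would be a non-zero singular operator, and the empirical measures of $g(Q)$ would concentrate on its image instead of converging to $\mu$.

So the typical samples in $\RR(P)$ are covered by $O(\e^{-15})$ balls of radius $C\e$, and their total probability is at most $C^n\e^{4n-15}$. Forgetting the orientations costs a factor $2^n$, and $\kappa$ can be taken arbitrarily small. This gives the stated number.

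\subsection{Six lines are necessary and sufficient}
By Theorem \ref{main}, a random ordered configuration is determined, with high probability, by the deformation classes of its ordered six-line subconfigurations. Five lines do not suffice. To see this, place the two transversals of a join configuration at the coordinate axes of $\mathbb C^2$. Then multiplication by $\sqrt{-1}$ takes each of its lines to the dual line. Every configuration of at most five lines deforms to a join configuration \cite{VV}, so the five-line subconfigurations never distinguish $\L$ from $\L^*$.

\subsection{What is not proved}
The proof of Theorem \ref{main} uses compactness and gives no explicit rate at which the probability tends to $1$. Also, ``almost all'' refers to a measure on the space of configurations. We do not know whether the same conclusions hold for almost all deformation classes when each class is counted once.

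\end{document}
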